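\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\DynFO}{\textsc{DynFO}}
\newcommand{\DynProp}{\textsc{DynProp}}
\newcommand{\DynPropbi}{\textsc{DynProp}$^*$}
\newcommand{\DynReach}{\textsc{Dyn($s$-$t$-Reach)}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\state}{\mathcal{S}}

\begin{document}

\title{A pigeonhole proof of the binary lower bound\\
for quantifier-free dynamic Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeume and Schwentick proved that quantifier-free update formulas with binary
auxiliary relations cannot maintain $s$-$t$-reachability, even with arbitrary
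initialization and built-in relations of arbitrary arity. Their proof combines
Ramsey's theorem for hypergraphs with Higman's lemma. Here the theorem is
derived from the pigeonhole principle alone.

As a supplement, it is shown that the same approach, together with the two
classical tools, extends the lower bound to ternary auxiliary relations.
\end{abstract}

\section{Introduction}

When a database changes by a single tuple, one would like to obtain the new
answer to a query from stored information. In the framework of Patnaik and
Immerman \cite{PI97}, this information consists of auxiliary relations, which
logical formulas redefine after each change. First-order formulas give the
class \DynFO, and quantifier-free formulas give its subclass \DynProp,
introduced by Hesse \cite{Hesse03}.

Reachability in directed graphs belongs to \DynFO\ \cite{DKMSZ18}. To our
knowledge, its membership in \DynProp\ is still open. The main theorem of Zeume
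and Schwentick \cite[Theorem~4.7]{ZS15} rules out quantifier-free programs whose
auxiliary relations are at most binary.

Their proof looks for two nodes that the program confuses, although one has more
neighbors than the other. Deleting corresponding edges then disconnects only one
of the two. Most of the effort goes into finding these nodes. Ramsey's theorem
is used first for the built-in relations and then for the auxiliary relations.
After that each neighborhood is described by a word, and Higman's lemma is
needed to compare words of different lengths.

\paragraph{Contributions}
We prove the same theorem without Ramsey's theorem and without Higman's lemma.
The idea is to replace the neighborhood of one node by the \emph{common}
neighborhood of two nodes $a$ and $v$. All nodes $v$ can then have the same
degree, so their descriptions range over a fixed finite set. What varies is the
size of the common neighborhood. It depends on the pair $(a,v)$, and binary
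relations hold only constantly many bits about that pair. We take the
neighborhoods to be branches of a tree, and three short counting steps produce
the two nodes.

Our graphs have three layers between $s$ and $t$. Zeume and Schwentick remark
that their proof needs only two, and the counting argument does not give this
refinement. We recover it in a supplementary section, by a shortened form of
their argument that does use the two classical tools. There we also extend the
lower bound to ternary auxiliary relations, which to our knowledge is new.

\paragraph{Related Work}
The closest work is \cite{ZS15}, and we know of no essentially different earlier
proof of its theorem. From it we keep the final step of deleting the smaller of
two neighborhoods. Our Lemma~\ref{lem:twins} is a special case of the
substructure lemma of Gelade, Marquardt and Schwentick \cite{GMS12}, and
Lemma~\ref{lem:builtin} isolates the pigeonhole step in the proof of
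\cite[Lemma~4.9]{ZS15}. Lemma~\ref{lem:grid} is a folklore counting fact, much
weaker than the existence of monochromatic boxes in colored grids \cite{CFP11}.
All three are proved below. Expressing set intersection by short paths is a
familiar device in lower bounds for data structures \cite{Patrascu10}. Arity
lower bounds in \DynProp\ for other queries appear in \cite{Zeume17,VZ21}, and a
lower bound for Reachability under changes of many edges at once appears in
\cite{SVZ17}.

\paragraph{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:setting} contain the definitions.
Section~\ref{sec:main} is the complete proof of the main theorem.
Section~\ref{sec:more} contains the two supplements.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$. An \emph{$s$-$t$-graph} is a finite directed
graph $(D,E)$ with two nodes named by the constants $s$ and $t$. It is
\emph{$k$-layered} if its other nodes are divided into sets $L_1,\dots,L_k$ such
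that each edge leads from one member of the list $\{s\},L_1,\dots,L_k,\{t\}$ to
the next. The \emph{proper prefixes} of a word of length $d$ are its $d$
prefixes of lengths $0,\dots,d-1$.

\section{Dynamic Queries and Programs}\label{sec:setting}

We use the setting of \cite{ZS15}, specialized to $s$-$t$-graphs. A
\emph{modification} $\ins(u,v)$ or $\del(u,v)$ inserts or deletes the edge
$(u,v)$.

\begin{definition}[Quantifier-free program]
A \emph{program} has finitely many \emph{auxiliary} relation symbols, among them
a $0$-ary symbol $Q$, and finitely many \emph{built-in} relation symbols. A
\emph{state} is an $s$-$t$-graph together with interpretations of all these
symbols. In the initial state, the built-in relations are an arbitrary function
of the domain $D$, and the auxiliary relations are an arbitrary function of the
initial graph.

For each auxiliary symbol $R$ and each $\delta\in\{\ins,\del\}$, the program has
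a quantifier-free \emph{update formula} $\phi^R_\delta$. It may use $E$, $s$,
$t$, equality, and all auxiliary and built-in symbols. Applied to a state
$\state$, the modification $\delta(u,v)$ changes the graph, keeps the built-in
relations, and replaces each auxiliary relation $R$ by
\[
  \{\vec w \mid \state\models\phi^R_\delta(u,v;\vec w)\}.
\]
\end{definition}

A program \emph{maintains} \DynReach\ if, after every sequence of modifications,
$Q$ is true exactly when there is a path from $s$ to $t$. It is \emph{$k$-ary}
if its auxiliary symbols have arity at most $k$. The built-in symbols may have
any arity. The queries maintained by such programs form the class
\emph{$k$-ary} \DynPropbi. Our proofs only use sequences that start from a graph
without edges, so they apply whether or not other initial graphs are allowed.

The \emph{type} $\tp(u_1,\dots,u_l)$ of a tuple in a state is the set of atomic
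formulas that it satisfies, among those formed from $E$, the auxiliary symbols,
the variables $z_1,\dots,z_l$ and the constants $s,t$. Built-in symbols are not
included. The number of possible types depends only on $l$ and the program.

\section{A Lower Bound for Dynamic Reachability}\label{sec:main}

We begin with two observations that hold for every program, and then prove the
main theorem.

Let $W$ be a set of nodes containing $s$ and $t$. An \emph{atom over $W$} is an
expression $R(p_1,\dots,p_k)$, where $R$ is $E$, an auxiliary symbol or a
built-in symbol, and each $p_i$ is either the variable $z$ or a node of $W$. Two
nodes $u,v\notin W$ are \emph{twins over $W$} in a state if each atom over $W$
has the same truth value for $z=u$ as for $z=v$. Neither node equals an element
of $W$, so twins agree on all quantifier-free formulas with parameters from $W$.

\begin{lemma}\label{lem:twins}
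Let $u$ and $v$ be twins over $W$ in a state $\state$, and let $\beta$ be a
sequence of modifications of edges with both ends in $W$. Applied to $\state$,
the sequences $\beta\,\ins(u,t)$ and $\beta\,\ins(v,t)$ lead to the same value
of $Q$.
\end{lemma}

\begin{proof}
A modification inside $W$ changes no built-in atom, and no edge at $u$ or $v$.
The new value of an auxiliary atom over $W$ is the old value of a
quantifier-free formula with parameters from $W$, on which twins agree. Hence
$u$ and $v$ stay twins throughout $\beta$. At the end of $\beta$ they therefore
agree on $\phi^Q_{\ins}(z,t)$.
\end{proof}

The built-in relations are fixed before any edge is inserted. So we can build
our graph on nodes that they do not distinguish.

\begin{lemma}\label{lem:builtin}
For every finite set $F$ containing $s,t$ and every number $N$, there is a
domain $D\supseteq F$ in which $N$ nodes of $D\setminus F$ agree on all built-in
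atoms over $F$.
\end{lemma}

\begin{proof}
The number $q$ of built-in atoms over $F$ does not depend on $D$. Take
$|D\setminus F|=N2^q$ and sort these nodes by the set of atoms they satisfy.
\end{proof}

\subsection{The Binary Lower Bound}

\begin{theorem}[Zeume and Schwentick \cite{ZS15}]\label{thm:binary}
\DynReach\ is not in binary \DynPropbi.
\end{theorem}

The proof needs one fact about colorings.

\begin{lemma}\label{lem:grid}
Let the words in $[m]^d$ be colored with $K$ colors, where $m>dK$. Then there
are words $x,y_1,\dots,y_d$ of one color such that each $y_i$ differs from $x$
exactly at position $i$.
\end{lemma}

\begin{proof}
Call a word \emph{$i$-lonely} if no word of its color differs from it exactly at
position $i$. An $i$-lonely word is determined by its color and its other $d-1$
letters, so there are at most $Km^{d-1}$ of them. Since $dKm^{d-1}<m^d$, some
word $x$ is not $i$-lonely for any $i$.
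\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:binary})]
Suppose that a binary program maintains the query. Let $c$ be the number of
possible types of pairs, and put $d=c+1$ and $m=dc^d+1$.

\emph{The graph.}
The first layer $A$ has a node $a_y$ for each word $y\in[m]^d$. The second layer
$B$ consists of all words over $[m]$ of length less than $d$. By
Lemma~\ref{lem:builtin}, we can choose a domain with further distinct nodes
$v_y$, for $y\in[m]^d$, that agree on all built-in atoms over
$\{s,t\}\cup A\cup B$. Together with the unused nodes they form the third layer.
Let $\state$ be the state reached from the graph without edges by the following
sequence, in any order.
\begin{itemize}
\item[$(\alpha)$] For each $y\in[m]^d$ and each proper prefix $b$ of $y$, insert
  $(a_y,b)$ and $(b,v_y)$.
\end{itemize}

\emph{The twins.}
Color each $y\in[m]^d$ by the list of the $d$ types $\tp(b,v_y)$ in $\state$,
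where $b$ runs through the proper prefixes of $y$ in order of length. There are
at most $c^d$ colors, so Lemma~\ref{lem:grid} provides words $x,y_1,\dots,y_d$.
Since $d>c$, there are $i<j$ such that $u=v_{y_i}$ and $v=v_{y_j}$ satisfy
\begin{equation}\label{eq:a}
  \tp(a_x,u)=\tp(a_x,v).
\end{equation}
Write $b_l$ for the prefix of $x$ of length $l$. The words $y_i$ and $y_j$ have
the same color, and $b_0,\dots,b_{i-1}$ are prefixes of both. Thus
\begin{equation}\label{eq:b}
  \tp(b_l,u)=\tp(b_l,v)\qquad\text{for all } l<i.
\end{equation}
It follows that $u$ and $v$ are twins over $W=\{s,t,a_x,b_0,\dots,b_{i-1}\}$.
Indeed, they agree on built-in atoms by the choice of the nodes $v_y$. Any other
atom that contains $z$ is at most binary, so it mentions at most one node of $W$
and is covered by \eqref{eq:a} or \eqref{eq:b}. (Recall that types include the
atoms with $s$ and $t$.)

\emph{The contradiction.}
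Apply to $\state$ the following modifications inside $W$.
\begin{itemize}
\item[$(\beta)$] Delete $(a_x,b_0),\dots,(a_x,b_{i-1})$ and insert $(s,a_x)$.
\end{itemize}
The nodes of $B$ now reachable from $s$ are $b_i,\dots,b_{d-1}$. None of them is
a prefix of $y_i$, which differs from $x$ at position $i$. But $b_i$ is a proper
prefix of $y_j$, because $i<j$. So $s$ reaches $v$ and does not reach $u$. As no
edge enters $t$ yet, inserting $(v,t)$ creates a path from $s$ to $t$, while
inserting $(u,t)$ does not. By Lemma~\ref{lem:twins} the program gives the same
answer in both cases, a contradiction.
\end{proof}

The proof uses only $2^{O(c^2\log c)}$ non-isolated nodes, and the program errs
within $c+2$ modifications after $\alpha$. In \cite{ZS15} the corresponding
bounds depend on the length function of Higman's lemma.

\section{Lower Bounds for Two Layers and for Arity Three}\label{sec:more}

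This section is not needed for Theorem~\ref{thm:binary}. It shows what
Lemmas~\ref{lem:twins} and~\ref{lem:builtin} yield in combination with the two
classical results used in \cite{ZS15}.

\begin{theorem}[Ramsey \cite{Ramsey30}]\label{thm:ramsey}
For all $h,l,K$ there is an $N$ such that every coloring of the $l$-element
subsets of $[N]$ with $K$ colors is constant on the $l$-element subsets of some
$h$-element set.
\end{theorem}

\begin{theorem}[Higman \cite{Higman52}]\label{thm:higman}
For every finite alphabet there is an $h$ such that, whenever $w_1,\dots,w_h$
are words over it with $|w_i|=i$, some $w_i$ is a subsequence of some $w_j$ with
$i<j$.
\end{theorem}

This finite form follows from the usual one, for infinite sequences, by
K\H{o}nig's lemma. The next lemma extracts the combinatorial core of the proof
in \cite{ZS15}.

\begin{lemma}\label{lem:extend}
For every $c$ there is an $n$ with the following property. If a map
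$f_X\colon X\to[c]$ is given for each $X\subseteq[n]$, then there are sets
$\emptyset\neq X\subsetneq Y\subseteq[n]$ such that $f_Y$ extends $f_X$.
\end{lemma}

\begin{proof}
Read each $f_X$ as a word, by listing its values in increasing order of the
arguments. Take $h$ from Theorem~\ref{thm:higman} for the alphabet $[c]$. If $n$
is large enough, applying Theorem~\ref{thm:ramsey} successively for
$l=1,\dots,h$ gives an $h$-element set $H$ whose $l$-element subsets all have
the same word $w_l$, for each $l\in[h]$. Choose $i<j$ such that $w_i$ is a
subsequence of $w_j$. Let $Y$ be a $j$-element subset of $H$, and let $X$
consist of the elements of $Y$ at the positions of an occurrence of $w_i$. Then
$f_X$ and the restriction of $f_Y$ to $X$ both spell $w_i$.
\end{proof}

\begin{proposition}[\cite{ZS15}]\label{prop:two}
No binary program maintains \DynReach\ on $2$-layered $s$-$t$-graphs.
\end{proposition}

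\begin{proof}
Given a binary program, let $c$ be the number of possible types of pairs, and
take $n$ from Lemma~\ref{lem:extend}. By Lemma~\ref{lem:builtin}, choose nodes
$v_X$, for $X\subseteq[n]$, that agree on the built-in atoms over
$\{s,t\}\cup[n]$. Insert all edges $(s,b)$ with $b\in[n]$ and all edges
$(b,v_X)$ with $b\in X$.

Lemma~\ref{lem:extend}, applied to $f_X(b)=\tp(b,v_X)$, gives sets
$\emptyset\ne X\subsetneq Y$ such that $v_X$ and $v_Y$ are twins over
$\{s,t\}\cup X$. Delete the edges $(s,b)$ with $b\in X$. Now $s$ reaches $v_Y$
but not $v_X$. By Lemma~\ref{lem:twins}, the program errs after $\ins(v_X,t)$ or
after $\ins(v_Y,t)$.
\end{proof}

In Section~\ref{sec:main} the third layer replaced the two classical tools. If
we keep them, it raises the arity instead.

\begin{theorem}\label{thm:ternary}
\DynReach\ is not in ternary \DynPropbi, even on $3$-layered $s$-$t$-graphs.
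\end{theorem}

\begin{proof}
Given a ternary program, let $c$ be the number of possible types of triples.
Take $n$ from Lemma~\ref{lem:extend}, and $N$ from Theorem~\ref{thm:ramsey} for
$h=2n$, $l=n$ and $K=c^{n^2}$. Let $B=[N]$, and let $A$ have a node $a_T$ for
each $n$-element set $T\subseteq B$. By Lemma~\ref{lem:builtin}, choose nodes
$v_T$, one for each such set, that agree on the built-in atoms over
$\{s,t\}\cup A\cup B$. Insert all edges $(a_T,b)$ and $(b,v_T)$ with $b\in T$.

Color $T=\{b_1<\dots<b_n\}$ by the matrix
$\bigl(\tp(b_i,b_j,v_T)\bigr)_{i,j\in[n]}$. By the choice of $N$, there is a set
$\{p_1<q_1<\dots<p_n<q_n\}\subseteq B$ whose $n$-element subsets all have the
same color. Put $a=a_{\{p_1,\dots,p_n\}}$. For $X\subseteq[n]$, let $u_X$ be the
node $v_T$ with
\[
  T=\{p_i\mid i\in X\}\cup\{q_i\mid i\in[n]\setminus X\}.
\]
If $i\in X$, then $p_i$ is the $i$th element of this set.
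Lemma~\ref{lem:extend}, applied to $f_X(i)=\tp(a,p_i,u_X)$, gives sets
$\emptyset\neq X\subsetneq Y$. For all $i,j\in X$ we then have
\[
  \tp(a,p_i,u_X)=\tp(a,p_i,u_Y)
  \quad\text{and}\quad
  \tp(p_i,p_j,u_X)=\tp(p_i,p_j,u_Y),
\]
the first because $f_Y$ extends $f_X$, and the second because the matrices
coincide. An atom of arity at most three that contains $z$ mentions at most two
nodes. Hence $u_X$ and $u_Y$ are twins over $\{s,t,a\}\cup\{p_i\mid i\in X\}$.

Delete the edges $(a,p_i)$ with $i\in X$ and insert $(s,a)$. The nodes of $B$
now reachable from $s$ are the $p_i$ with $i\notin X$, so $s$ reaches $u_Y$ but
not $u_X$. By Lemma~\ref{lem:twins}, the program errs after $\ins(u_X,t)$ or
after $\ins(u_Y,t)$.
\end{proof}

\section{Future Work}

The central question is whether Reachability lies outside \DynProp\ for every
arity. Our arguments stop at arity three. A relation of arity four can store,
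for each pair $(a,v)$, a linked list of the nodes between $a$ and $v$, so a
different construction seems necessary. We also do not know whether
Proposition~\ref{prop:two} and Theorem~\ref{thm:ternary} have proofs by counting
alone.

\end{document}
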